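\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Information and the Limits of Hold-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer makes a divisible investment in his valuation before a monopolist names her price. His technology is private and, apart from convexity, arbitrary. The seller sees a signal about the technology (profiling), about the resulting valuation (monitoring), or about both. Let $r$ be a lower bound on the ratio of surplus to cost at the efficient investment. With both kinds of information, two simple constraints characterize the attainable payoffs up to a factor $1-r^{-2}$. This share of the first-best surplus is always attainable, even if the good is worthless without investment. When $r\le1$, the market can collapse under every signal. The worst-case welfare loss is of order $1/r^2$ with both kinds of information, of order $1/r$ with monitoring alone, and total with profiling alone.
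\end{abstract}

\section{Introduction}

A buyer who invests before the price is set may lose the proceeds to the seller. How much he loses depends on what she knows. When contracts are unavailable, it is therefore natural to ask how much of the hold-up problem can be solved by controlling her information.

Bergemann, Brooks and Morris (2015), henceforth BBM, describe everything that the seller's information can do when valuations are fixed. Nguyen and Tan (2026), henceforth NT, do the same when the buyer chooses between two valuations and the seller learns about his cost. They find that hold-up limits both the size of the surplus and its division. They leave open what happens when the buyer is privately informed about the value that he can create, and when the seller can also learn about the investment itself.

We take up both questions, for divisible investment. The buyer's baseline valuation, his maximal valuation and his entire convex cost function are private, with an arbitrary joint distribution. The seller's signal may concern this technology (\emph{profiling}), the valuation that he chooses (\emph{monitoring}), or both. She then makes one take-it-or-leave-it offer.

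The textbook case shows what is at stake. Suppose that valuation $v\in[0,1]$ costs $v^2/2$. If the seller observes $v$, observes nothing, or observes $v$ with some fixed probability, the buyer does not invest and surplus is zero.\footnote{Suppose that he invests with positive probability. The prices that follow the uninformative signal then have a positive infimum $\underline p$. To recover his cost, every investor must have $v\ge\underline p+\underline p^2/2$. Prices near $\underline p$ are therefore not optimal.} We exhibit a simple signal that yields $8/9$ of the first-best surplus.

The general results depend on one statistic, the \emph{return} $r$: the surplus from the efficient investment per unit of its cost. Theorem \ref{thm:payoffs} concerns payoffs. NT's surplus constraint and hold-up risk constraint have counterparts that are necessary in every market. With profiling and monitoring together, they become sufficient once the surplus constraint is tightened by the factor $1-r^{-2}$. Fixed valuations correspond to $r=\infty$, where the theorem gives BBM's triangle exactly.

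Theorem \ref{thm:guarantee} concerns efficiency. It determines the order of the share of first-best surplus that the best signal loses in the worst market.
\begin{center}
\begin{tabular}{lc}
\hline
Seller's information & Worst-case loss\\
\hline
Profiling alone & $1$, for every $r$\\
Monitoring alone & of order $1/r$\\
Both, $r>1$ & between $\frac{1}{2(r+1)^2}$ and $\frac{1}{r^2}$\\
Both, $r\le1$ & $1$\\
\hline
\end{tabular}
\end{center}
Thus information alone can remove most of the hold-up loss. If every efficient investment yields three times its cost in surplus, at least $8/9$ of the first best is attainable, whatever the buyer privately knows.

The reason is that an investor earns a rent only if he is pooled with buyers of lower valuation. With binary investment, these must be buyers who forgo the whole gain. With divisible investment, they can be buyers who stop just short of the efficient level. They need rents too, which come from pooling them with buyers who stop a little earlier, and so on. This cascade converges when $r>1$. A fraction of about $1/r$ of the buyers then falls short by about $1/r$, so the loss is of second order.

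\paragraph{Related Literature.}
NT is the closest paper, and our two necessary constraints adapt theirs. Gul (2001) shows that hiding the investment does not raise surplus when the seller makes one offer, but that it restores efficiency when she makes frequent offers. We keep the single offer. Lau (2008) lets the investment be observed with some probability, and Nguyen and Tan (2019) optimize over signals about it. In neither paper is the buyer privately informed before he invests. Hermalin and Katz (2009) compare observable and unobservable investment with uncertain returns. In Condorelli and Szentes (2020) and Kr\"ahmer (2024), the buyer chooses a distribution of valuations. We know of no earlier welfare guarantee for information design that holds across convex technologies and private information.

Our constructions borrow three ideas. Equal-revenue segments, and the greedy removal of such segments from a market, come from BBM. Banerjee, Munagala, Shen and Wang (2023) deliver rents by letting half of the buyers at each valuation support discounts for buyers above them; Lemma \ref{lem:fund} is a version of that device. Rewarding rank to elicit effort goes back to Lazear and Rosen (1981). Banerjee et al.\ and Augias, Ghersengorin and Barreto (2024) study how rents can be distributed across fixed valuations. Here the rents must also induce the valuations that make them possible.

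\section{Model}

\paragraph{Primitives.}
A seller (she) can costlessly supply one unit to a buyer (he). Both are risk neutral and have outside option zero. The buyer privately knows his \emph{technology} $\theta=(L_\theta,H_\theta,c_\theta)$. He can choose any valuation $v\in[L_\theta,H_\theta]\subseteq[0,\bar v]$ at cost $c_\theta(v)$. The cost is continuous, nondecreasing and convex, with $c_\theta(L_\theta)=0$. A \emph{market} is a distribution of $\theta$.\footnote{Extend $c_\theta$ to be constant on each side of $[L_\theta,H_\theta]$. A market is a Borel probability measure on $[0,\bar v]^2\times C[0,\bar v]$, and costs are uniformly bounded. Derivatives of costs are right derivatives.} The buyer also knows a payoff-irrelevant label, uniform on $[0,1]$ and independent of $\theta$. It allows buyers with the same technology to be treated differently. Among the positive results, only Theorem \ref{thm:payoffs} and the results leading to it use labels.

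Let $s_\theta(v):=v-c_\theta(v)$, and let $b_\theta$ be its smallest maximizer. The first-best surplus is $S^*:=\E[s_\theta(b_\theta)]$. A valuation $v$ has \emph{return at least $r$} if
\[
s_\theta(v)\ge r\,c_\theta(v),\qquad\text{that is,}\qquad c_\theta(v)\le \frac{v}{1+r}.
\]
By convexity, $c_\theta(v)/v$ is nondecreasing, so lower valuations then have return at least $r$ as well. A market has return at least $r$ if $b_\theta$ does almost surely.

\paragraph{Information.}
The seller observes one random signal. Under \emph{profiling}, its distribution depends on the technology and the label. Under \emph{monitoring}, it depends only on $v$. Under \emph{joint information}, it may depend on all three.

\paragraph{Timing.}
The signal structure is fixed and known to both parties. The buyer chooses $v$ and sinks its cost. The seller then sees the signal and names a price $p$. Trade occurs if $v\ge p$.

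\paragraph{Equilibrium.}
As in NT, we use Bayes-Nash equilibrium. We call an expected payoff pair $(u_B,u_S)$ \emph{attainable} if it arises in some equilibrium under some signal structure of the kind considered. The constructions need no incredible threats: a deviation is deterred either by the ordinary price lottery or by revealing $v$, which the seller then charges.

\section{Main Results}

\subsection{Attainable Payoffs}

A \emph{plan} is a random target valuation $\beta$, jointly distributed with $\theta$, such that $L_\theta\le\beta\le b_\theta$. It has return at least $r$ if $\beta$ does almost surely. Define
\[
SW(\beta):=\E[s_\theta(\beta)],\qquad \Pi(\beta):=\max_{q\ge0}\,q\Pr(\beta\ge q).
\]
Consider any equilibrium, with valuation $v$. The buyer can decline to invest, so $u_B\ge0$. Surplus is at most $\E[s_\theta(v)]$. The seller can disregard her signal, so $u_S\ge\max_q q\Pr(v\ge q)$. Replacing $v$ by $\min\{v,b_\theta\}$ relaxes both bounds. This proves the following.

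\begin{prop}\label{prop:nec}
If $(u_B,u_S)$ is attainable under any kind of information, then $u_B\ge0$ and some plan satisfies
\begin{equation}
SW(\beta)-u_B\ \ge\ u_S\ \ge\ \Pi(\beta).\tag{AC}\label{AC}
\end{equation}
\end{prop}

These bounds ignore the need to give each buyer a rent that covers his own cost. They also ignore all of the seller's deviations except uniform pricing. Our first theorem shows that the omissions matter only at second order.

\begin{thm}\label{thm:payoffs}
Let the plan $\beta$ have return at least $r>1$, and let $u_B\ge0$. Under joint information, the following hold.
\begin{enumerate}
\item[(a)] The pair $(u_B,u_S)$ is attainable if
\[
\left(1-r^{-2}\right)\big(SW(\beta)-u_B\big)\ \ge\ u_S\ \ge\ \Pi(\beta).
\]
\item[(b)] If $(u_B,u_S)$ satisfies \eqref{AC}, then some attainable pair $(u_B',u_S')$ satisfies
\[
0\le u_i-u_i'\le \frac{u_S}{r^2-1}\qquad\text{for } i=B,S.
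\]
\end{enumerate}
\end{thm}

If the market has return at least $r$, so does every plan. The attainable set is then contained in the set defined by \eqref{AC}, and comes within $S^*/(r^2-1)$ of each of its points in each coordinate. Section \ref{sec:compare} shows that neither the order $r^{-2}$ nor the condition $r>1$ can be improved.

The set defined by \eqref{AC} is explicit when technologies are ordered. Suppose that $L$ and $H$ are common, that technologies are indexed by $\theta$ uniform on $[0,1]$, and that marginal cost increases with $\theta$. Then
\[
SW(\beta)=L+\int_L^H\E\big[(1-c_\theta'(w))\one\{\beta>w\}\big]\,dw .
\]
The constraint $\Pi(\beta)\le u_S$ lets a mass of at most $u_S/w$ pass each level $w$. It is best to admit the lowest $\theta$. So, for $u_B\ge0$, some plan satisfies \eqref{AC} exactly when
\begin{equation}
u_S\ge L\qquad\text{and}\qquad u_B+u_S\le\int_0^1 s_\theta\big(\min\{b_\theta,\,u_S/\theta\}\big)\,d\theta.\label{eq:ordered}
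\end{equation}
Let $\Pi^*$ be the uniform monopoly profit at the efficient valuations. For $u_S\ge\Pi^*$, the bound in \eqref{eq:ordered} is $S^*$, and surplus can be divided freely, as in BBM. Holding the seller below $\Pi^*$ requires less investment, as in NT. Up to a second-order error, $\Pi^*$ is thus the profit at which buyer protection starts to conflict with efficiency.

\subsection{Attaining the Payoffs}

An \emph{outcome} is a joint distribution of $(\theta,v,p)$ with the given distribution of $\theta$ and with $v\in[L_\theta,H_\theta]$. By Lemma \ref{lem:impl} in Appendix A, an outcome with $p\le v$ arises in equilibrium under joint information if, almost surely,
\begin{align}
p&\ge q\Pr(v\ge q\mid p)\quad\text{for all }q,\tag{O}\label{O}\\
\E[v-p\mid\theta,v]&\ge c_\theta(v).\tag{P}\label{P}
\end{align}
We build such outcomes in two steps. The first treats a single technology. The second pools technologies so as to shift surplus to the buyer.

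\paragraph{The milestone signal.}
Fix a technology and drop its subscript. Fix a target $\beta>0$ with $c'\le1$ on $[L,\beta)$. If $c(\beta)=0$, let $G$ be the point mass at $\beta$. Otherwise, let $\ell$ be the largest valuation with zero cost, and let $G$ be the distribution function on $[\ell,\beta]$ with
\begin{equation}
G(p)=\exp\left(-\int_p^\beta\frac{1-c'(w)}{c(w)}\,dw\right),\qquad \ell<p\le\beta.\label{eq:G}
\end{equation}
Under the \emph{milestone signal}, a valuation $v\in(\ell,\beta]$ generates a recommended price with distribution function $G(\cdot)/G(v)$ on $[\ell,v]$. Every other valuation is revealed, as are all valuations if $c(\beta)=0$. In words, as the buyer raises his valuation, an audit records his passage through level $w$ at the Poisson rate $(1-c'(w))/c(w)$. The seller sees the highest level recorded, or $\ell$ if there is none. Let
\[
M:=\int\frac{dG(p)}{p}.
\]

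\begin{prop}\label{prop:mile}
The mean of $G$ is $s(\beta)$. If $M<\infty$, the milestone signal has an equilibrium in which trade always occurs, the buyer earns zero, and the seller earns $1/M$. If $\beta$ has return at least $r>1$, then
\begin{equation}
1\le s(\beta)M\le\frac1{1-r^{-2}}.\label{eq:M}
\end{equation}
\end{prop}

\begin{proof}
The case $c(\beta)=0$ is immediate, so suppose that $c(\beta)>0$.

\textbf{Buyer optimality.} For $v\in(\ell,\beta]$, let $K(v):=c(\beta)\exp(-\int_v^\beta dw/c(w))$. Then $K'=K/c=G$. Since $c(w)\le w-\ell$, we have $K(\ell+)=0$; set $K=0$ on $[0,\ell]$. Hence
\[
\int(v-p)^+dG(p)=K(v)=c(v)G(v).
\]
Every $v\in(\ell,\beta]$ therefore earns an expected rent of exactly $c(v)$, and all other valuations earn no rent. Taking $v=\beta$ shows that $G$ has mean $s(\beta)$.

\textbf{Seller optimality.} Define the \emph{block} to be the measure on pairs $(v,p)$ equal to
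\[
\frac{dv}{v^2}\,dG(p)\ \text{ on }\{p<v<\beta\},\qquad\qquad \frac1\beta\,dG(p)\ \text{ on }\{v=\beta\}.
\]
At price $p$, the mass with $v\ge q$ is $dG(p)/q$ for every $q\in[p,\beta]$. So \eqref{O} holds, the block has mass $M$, and it raises revenue $1$. Given $v$, its price distribution is $G(\cdot)/G(v)$. The buyer, being indifferent, can randomize according to the $v$-marginal of the block divided by $M$. This is the required equilibrium.

\textbf{The bounds.} The first inequality in \eqref{eq:M} is Jensen's. For the second, let $a:=c(\beta)/\beta<1/2$. Since $c(w)\le aw$, we have $K(v)\le a\beta(v/\beta)^{1/a}$. Integration by parts gives
\[
M=\frac1\beta+\int_0^\beta\frac{G(v)}{v^2}\,dv=\frac{1+a}\beta+2\int_0^\beta\frac{K(v)}{v^3}\,dv\le\frac1\beta\left(1+a+\frac{2a^2}{1-2a}\right)=\frac{1-a}{\beta(1-2a)}.
\]
Thus $1/(s(\beta)M)\ge(1-2a)/(1-a)^2=1-(c(\beta)/s(\beta))^2\ge1-r^{-2}$.
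\end{proof}

For the quadratic cost of the introduction, with $\beta=1$, we get $G(p)=p^{-2}e^{2-2/p}$ and $M=9/4$. Surplus is $4/9$, against a first best of $1/2$. By \eqref{eq:ordered}, no signal yields more than $0.465$.

\paragraph{Pooling technologies.}
The milestone signal gives all surplus to the seller. To help the buyer, we let other buyers take the places at the top of a block, where they enjoy the prices designed for its owner. The order in which blocks are formed matters: the owner must be the remaining buyer with the least surplus.

\begin{prop}\label{prop:pool}
Let the plan $\beta$ have return at least $r>1$. Some outcome with $p\le v$ satisfies \eqref{O} and \eqref{P} and has payoffs
\[
u_S\le\Pi(\beta)\qquad\text{and}\qquad u_B+\frac{u_S}{1-r^{-2}}\ge SW(\beta).
\]
\end{prop}

\begin{proof}
Suppose first that $(\theta,\beta)$ takes finitely many values, which we call groups. We use only that each group's marginal cost is at most one below its target, and that its return is at least $r$. Groups with target zero are revealed and play no further role. Write $\beta_i$, $s_i$, $G_i$ and $M_i$ for the target of group $i$ and the associated objects.

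\textbf{Construction.} Proceed in rounds. In each round, the \emph{host} is a group $i$ with the least $s_i$ among those with mass remaining. Let $\beta_i=t_0<t_1<\dots<t_k$ be the remaining targets that are at least $\beta_i$, and put $1/t_{k+1}:=0$. Take $\rho$ times the host's block. Its top, where $v=\beta_i$, has mass $\rho/t_0$ and price distribution $G_i$. For each $j\ge1$, replace a mass $\rho(1/t_j-1/t_{j+1})$ of this top by \emph{guests}, drawn from one remaining group with target $t_j$. Guests choose their target and face the price distribution $G_i$. The round uses a positive mass $\rho(M_i-1/t_1)$ of hosts.

Take $\rho$ as large as the remaining masses allow. Each round exhausts a group, so the procedure ends.

\textbf{Incentives.} At price $p$, the mass in the block is $\rho\,dG_i(p)/p$, and the mass with $v\ge q$ is at most $\rho\,dG_i(p)/q$. So \eqref{O} holds, and the round raises revenue $\rho$. Hosts earn zero. A guest from group $g$ pays $s_i$ on average and earns $s_g-s_i\ge0$. So \eqref{P} holds. Both conditions survive summation over rounds.

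\textbf{Surplus.} Without guests, the round would have planned surplus $\rho M_is_i$ and actual surplus $\rho$. Guests, and the hosts whom they replace, all reach their targets. The shortfall is therefore $\rho(s_iM_i-1)\le\rho/(r^2-1)$. Summing over rounds gives $u_B+u_S\ge SW(\beta)-u_S/(r^2-1)$, which is the second claim.

\textbf{Revenue.} Let $g$ be a group present in the last round, and put $t:=\beta_g$. Every round uses a mass of at least $\rho/t$ of buyers with target at least $t$. If $t>\beta_i$, this holds because $t$ is one of the $t_j$. If $t\le\beta_i$, then everyone in the block has target at least $t$, and its mass is
\[
\rho M_i\ge\rho/s_i\ge\rho/s_g\ge\rho/t .
\]
Summing over rounds gives $u_S\le t\Pr(\beta\ge t)\le\Pi(\beta)$.

Lemma \ref{lem:limit} in Appendix A extends the result to arbitrary distributions.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:payoffs}.}
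Write $\kappa:=1-r^{-2}$, $SW:=SW(\beta)$ and $\Pi:=\Pi(\beta)$. Three payoff pairs are attainable.
\begin{itemize}
\item Revealing $(\theta,\beta)$ and applying Proposition \ref{prop:mile} to each such pair gives $X^S=(0,y^S)$ with $y^S\ge\kappa SW$.
\item Proposition \ref{prop:pool} gives $X^B=(x,y)$ with $\kappa(SW-x)\le y\le\Pi$.
\item BBM show that any bounded distribution of fixed valuations has a segmentation, with optimal prices, that gives the buyer zero and the seller her uniform monopoly profit. Apply it to the baselines $L_\theta$, and reveal any other valuation. Nobody gains by investing, so this gives $X^0=(0,y^0)$ with $y^0\le\Pi$.
\end{itemize}
By Lemma \ref{lem:impl}, their convex hull is attainable. At any $u_B\in[0,x]$, the hull contains a point with seller payoff at most $\Pi$, on $X^0X^B$. It also contains one with seller payoff at least $\kappa(SW-u_B)$, on $X^SX^B$.

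In part (a), $u_B\le SW-\Pi/\kappa\le x$, so the pair lies in the hull.

In part (b), if $u_B\le x$, the hull contains a pair $(u_B,u_S')$ with $\kappa u_S\le u_S'\le u_S$. If $u_B>x$, take $X^B$. It satisfies $\kappa u_S\le\kappa(SW-x)\le y\le u_S$, and $x\ge SW-u_S/\kappa\ge u_B-u_S/(r^2-1)$. \qed

\section{Profiling versus Monitoring}\label{sec:compare}

Which kind of information does the work? We start with a limit on what any signal can do.

\begin{prop}\label{prop:upper}
Suppose that $L_\theta=0$, $H_\theta\le1$ and $c_\theta(v)\ge av$ for every technology, where $0<a<1$. If $a\ge1/2$, surplus is zero in every equilibrium under every signal. If $a<1/2$, it is at most $(1-a)\,y(1-\ln y)$, where $y=\sqrt{1-2a}$.
\end{prop}

The threshold reflects a simple fact. Among those who buy at an optimal price, the ratio $p/v$ is stochastically at least uniform on $[0,1]$. On average, buyers therefore keep less than half of their valuation. Conversely, if $c_\theta'(0)<1/2$, every sufficiently small target has return above one, and Proposition \ref{prop:mile} applies. This gives an exact condition for a market to exist.

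\begin{cor}
Suppose that $L_\theta=0<H_\theta$ for every technology. Positive surplus is attainable under joint information if and only if $c_\theta'(0)<1/2$ with positive probability.
\end{cor}

Now define the \emph{guarantee} of a kind of information. In each market with $S^*>0$, take the supremum of $(u_B+u_S)/S^*$ over attainable pairs. Then take the infimum over markets with return at least $r$. Denote the result by $g_P(r)$ for profiling, $g_M(r)$ for monitoring, and $g_J(r)$ for joint information.

\begin{thm}\label{thm:guarantee}
The guarantees are as follows.
\begin{enumerate}
\item[(a)] For every $r$, $g_P(r)=0$.
\item[(b)] For $r\ge1$, $\ \dfrac1{6000\,r}\le1-g_M(r)\le\dfrac{2000}{r}$.
\item[(c)] For $r\le1$, $g_J(r)=0$. For $r>1$, $\ \dfrac1{2(r+1)^2}\le1-g_J(r)\le\dfrac1{r^2}$.
\end{enumerate}
\end{thm}

The constants in part (b) are crude; its content is the rate. The markets behind part (c) also show that Theorem \ref{thm:payoffs} is tight.\footnote{Take the technology $c(v)=v/(1+r)$ on $[0,1]$. If $r\le1$, only $(0,0)$ is attainable. Yet by \eqref{eq:ordered}, $SW(\beta)/\Pi(\beta)$ can be made arbitrarily large, so part (a) of Theorem \ref{thm:payoffs} fails for every positive factor. For large $r$, add an equal mass of buyers with fixed valuation $2$. The efficient plan has $\Pi=1$ and $SW$ close to $3/2$. Deleting the added buyers from a segment only weakens the seller's incentive to raise her price within $[0,1]$, so the proof of Proposition \ref{prop:upper} still bounds the investors' surplus. The factor must therefore fall short of one by order $r^{-2}$.}

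Part (b) says that near-efficiency requires no data on the buyer's characteristics. The difficulty is that all technologies now face the same rent schedule, so the designer cannot choose who stops short. A generous schedule fails because it leaves too few low valuations to support its discounts. A meager one fails because it does not reward marginal investment.

The proof uses a schedule that adjusts to the distribution of valuations it induces. The schedule is the sum of two parts. A \emph{tournament} pays more to buyers who outrank more of the market. It ensures that a buyer who stops moderately short of his efficient level forgoes little in valuation or in rank. A \emph{ladder} offers a small rent at each scale, and withdraws it only when that scale is far more crowded than the one below. It ensures that few buyers stop far short.

The loss from monitoring alone is nevertheless of larger order than under joint information. A buyer can imitate those with worse technologies, so efficient investment requires information rents. These can push the seller below her uniform monopoly profit. Profiling removes the option to imitate.

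\section{Dispersed Valuations}

The worst markets for part (c) have a single efficient valuation, so low valuations must be created by distorting investment. If buyers differ in the value that they can create, the market may supply low valuations by itself. The first best, which is never attainable in NT's model, can then be reached exactly.

\begin{prop}
Suppose that $L_\theta=0$, that the market has return at least $r>0$, and that $b_\theta$ has a density $f$ with $v^{2-r}f(v)$ nonincreasing on $(0,\infty)$. Then the first-best surplus is attainable under joint information. It is attainable under profiling alone if, in addition, $c_\theta'(w)\le(w/b_\theta)^r$ for all $w<b_\theta$.
\end{prop}

\begin{proof}
Recommend a price with distribution function $(p/b_\theta)^r$ on $[0,b_\theta]$, and let each buyer choose $b_\theta$. Put $\psi(v):=v^{2-r}f(v)$. Given $p$, valuations have density proportional to $\psi(v)/v^2$ on $v\ge p$. Revenue at $q\ge p$ is thus proportional to $\int_1^\infty\psi(qz)z^{-2}dz$, which is nonincreasing in $q$. So \eqref{O} holds. The buyer's rent is $b_\theta/(1+r)\ge c_\theta(b_\theta)$, so \eqref{P} holds.

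Under profiling, the buyer faces the same lottery whatever he chooses. His marginal rent at $w$ is $(w/b_\theta)^r$ below $b_\theta$, and one above it. So $b_\theta$ is optimal.
\end{proof}

For uniform valuations, $r=2$ suffices. The same profiling signal also works, without the condition on marginal cost, when the buyer's only options are $0$ and $b_\theta$.

\section{Concluding Remarks}

When investment is divisible and its return is high, the seller's information can be designed to eliminate nearly all of the hold-up loss. This holds although she keeps all of the bargaining power and the buyer has arbitrary private information. Monitoring is what makes a guarantee possible. Profiling reduces the remaining loss from first order to second order, and together they attain nearly every payoff pair consistent with two elementary bounds.

We have not determined the exact attainable set at a finite return. The two bounds on $1-g_J(r)$ differ asymptotically by a factor of two, and those on $1-g_M(r)$ by much more. Like NT, we also select the equilibrium. When baseline valuations are zero, it is natural to ask what further instruments would rule out the equilibrium without investment.

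\appendix
\section{Appendix: Supporting Results}

\begin{lem}\label{lem:impl}
An outcome with $p\le v$ that satisfies \eqref{O} and \eqref{P} arises in equilibrium under joint information. The set of pairs attainable under joint information is convex.
\end{lem}

\begin{proof}
Use the label to assign each buyer a valuation, with the required distribution given $\theta$. If he chooses it, draw the recommendation from the distribution of $p$ given $(\theta,v)$. Otherwise reveal his valuation. Complying yields at least zero by \eqref{P}, and deviating yields at most zero. The seller obeys by \eqref{O}. For convexity, split the labels into two intervals, tell the seller the interval, and use a different signal structure and equilibrium on each.
\end{proof}

\begin{lem}\label{lem:limit}
Proposition \ref{prop:pool} for finitely many groups implies Proposition \ref{prop:pool} in general.
\end{lem}

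\begin{proof}
Summarize $(\theta,\beta)$ by $\tau=(L,\beta,C)$, where $L=L_\theta$ and $C=c_\theta(\beta)$. It lies in the compact set
\[
\big\{0\le L\le\beta\le\bar v,\ \ 0\le C\le\min\{\beta-L,\ \beta/(1+r)\}\big\}.
\]
Give $\tau$ the linear technology in which $z\in[0,1]$ yields $v=L+z(\beta-L)$ at cost $zC$. By convexity, the true cost of $v$ is at most $zC$, and planned surplus is the same. It therefore suffices to treat the linear technologies and then draw $(z,p)$ conditionally on $\tau$.

Round $\tau$ to a finite subset of the compact set, moving it by at most $1/n$. This raises $\Pi$ by at most $1/n$. The finite case gives a distribution of $(\tau,z,p)$ for each $n$, and a subsequence converges weakly. The payoffs and $SW$ converge, and $p\le v$ is preserved. For every continuous $\chi\ge0$ and every $q$, the inequalities
\[
\E\big[\chi(\tau,z)(v-p-zC)\big]\ge0,\qquad \E\big[\chi(p)\big(p-q\one\{v>q\}\big)\big]\ge0
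\]
are preserved too, because the integrands are bounded and upper semicontinuous. The first gives \eqref{P}. The second gives \eqref{O}, on approaching each $q$ from below through rational numbers.
\end{proof}

Let $\mu$ be a distribution of valuations. Say that $\mu$ \emph{funds} a schedule $R:[0,\bar v]\to\mathbb R_+$ if there is a measure $\lambda$ on pairs $(p,v)$ with three properties:
\begin{itemize}
\item its $v$-marginal is $R(v)\mu(dv)$;
\item its $p$-marginal is at most $\frac14p\,\mu(dp)$;
\item $v-p\ge4R(v)$ holds $\lambda$-almost everywhere.
\end{itemize}

\begin{lem}\label{lem:fund}
Suppose that $\mu$ funds each of $R^1$ and $R^2$. Then there is a monitoring signal that the seller obeys when valuations are distributed as $\mu$, and under which trade always occurs. Its expected rent equals $R^1(v)+R^2(v)$ for $\mu$-almost every $v$, and is zero for all other $v$.
\end{lem}

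\begin{proof}
Let $\lambda$ be the sum of the two measures. Assign mass $\lambda(dp,dv)/(v-p)$ to valuation $v$ and price $p$, and call these buyers discounted. They make up at most half of $\mu(dv)$ and receive the stated rent. Recommend $p=v$ for the rest of $\mu$, and at every valuation in the exceptional null set.

Everyone buys at the recommended price, so lowering it cannot help. Raising it gains at most $v-p$ from each discounted buyer. The total gain at $p$ is thus at most the $p$-marginal of $\lambda$, which is at most $\frac12p\,\mu(dp)$. The seller loses at least this much from the buyers with $v=p$.
\end{proof}

\section{Appendix: Omitted Proofs}

\subsection*{Proof of Proposition \ref{prop:upper}}

Fix an equilibrium and let $T:=\{0<p\le v\}$. The seller charges zero only if she is sure that $v=0$. The buyer's expected rent at his chosen $v$ is at least $av$. Dividing by $v$ gives
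\begin{equation}
\E\big[(1-p/v)\one_T\big]\ge a\Pr(v>0)\ge a\Pr(T).\label{eq:share}
\end{equation}
If $\Pr(T)=0$, nobody invests and surplus is zero. So suppose that $\Pr(T)>0$.

Optimal pricing requires $\Pr(v\ge q\mid p,T)\le p/q$. Given $p$ and $T$, the valuation is therefore stochastically at most $\min\{p/\xi,1\}$, with $\xi$ uniform on $[0,1]$. It follows that
\[
\E[1-p/v\mid p,T]\le\frac{1-p^2}2,\qquad \E[v\mid p,T]\le p(1-\ln p).
\]
The first bound and \eqref{eq:share} give $0<\E[p^2\mid T]\le1-2a$. This is impossible if $a\ge1/2$. Otherwise, note that $z\mapsto\sqrt z\,(1-\frac12\ln z)$ is increasing and concave on $(0,1]$. The second bound and Jensen's inequality give $\E[v\mid T]\le y(1-\ln y)$. Surplus is at most $(1-a)\E[v\mid T]$. \qed

\subsection*{Proof of Theorem \ref{thm:guarantee}}

Let $a:=1/(1+r)$. The \emph{linear market} has the single technology $c(v)=av$ on $[0,1]$. Its return is $r$, and $S^*=1-a$.

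\paragraph{Part (a).}
In the linear market under profiling, each buyer faces a price distribution $G$ that does not depend on $v$. His payoff $\int_0^v(G(p)-a)\,dp$ is convex in $v$. If an interior $v$ is optimal, the payoff is constant, so $G(0)=a>0$. But the seller almost surely does not charge zero to a buyer with $v>0$. Hence $v\in\{0,1\}$ almost surely. A buyer with $v=1$ is then charged $1$ and earns $-a$, so nobody invests.

\paragraph{Part (c).}
For $r>1$, reveal $\theta$ and apply Proposition \ref{prop:mile} with target $b_\theta$. This yields surplus at least $(1-r^{-2})S^*$. For the converse, apply Proposition \ref{prop:upper} to the linear market. Surplus is zero if $r\le1$. If $r>1$, the share lost is at least
\[
1-y+y\ln y\ \ge\ \frac{(1-y)^2}2\ \ge\ \frac{(1-y^2)^2}8\ =\ \frac{a^2}2 .
\]

\paragraph{Part (b), lower bound on the loss.}
Let $d:=1/(10r)$, and let $b$ be uniform on $[1,5]$. Technology $b$ offers $v\in[0,b]$ at cost $0.9\,(v-b+d)^+$. Its efficient valuation is $b$, its return is at least $r$, and $S^*\le3$.

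Fix an equilibrium under monitoring. Let $U(b)$ be the highest payoff available to technology $b$, and let $\varepsilon:=\Pr(v\le b-d)$. All technologies face the same rents, so $U$ is nonnegative and nondecreasing. If some $v>b-d$ is optimal for $b$, slightly higher technologies can copy it at a cost that falls at rate $0.9$. So $U'\ge0.9$ outside a set of Lebesgue measure at most $4\varepsilon$, and
\[
u_B\ge\int_1^5U'(b)\,\frac{5-b}4\,db\ge0.9\,(2-4\varepsilon).
\]
The uniform price $2.4$ sells to every buyer with $b\ge2.5$ and $v>b-d$. Hence $u_S\ge2.4\,(5/8-\varepsilon)$. Adding the two bounds gives $3.3-6\varepsilon\le3$, so $\varepsilon\ge1/20$. Each buyer with $v\le b-d$ loses at least $0.1d$ of surplus. The share lost is thus at least $d/600=1/(6000r)$.

\paragraph{Part (b), upper bound on the loss.}
Fix a market with return at least $r$, and write $b=b_\theta$. We may assume that $a\le1/512$, since otherwise the bound exceeds one. Fix $\eta>0$ until Step 5.

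\medskip
\textbf{Step 1: The schedule.} Given a distribution $\mu$ on $[0,\bar v]$, let $D(t):=\mu([t,\bar v])$. For $u\in(0,1]$, let $Q(u):=\sup\{t:D(t)\ge u\}$. Then $Q(u)\ge t$ if and only if $u\le D(t)$, and $Q$ maps the uniform distribution to $\mu$. Also, $\mu\{v:D(v)\le u\}\le u$. The tournament is $R^1:=J/8$, where
\[
J(v):=\min_{0\le t\le\bar v}\big[(v-t)^++h(t)\big],\qquad h(t):=\int_{D(t)}^1\frac{Q(u)}{u+\eta}\,du .
\]
The function $h$ is nondecreasing and left-continuous, with $h(0)=0$. So the minimum is attained at some $t\le v$, and $J$ is nondecreasing and $1$-Lipschitz, with $0\le J(v)\le v$.

For $k\in\mathbb Z$, let $t_k:=2^k$. Let $\varphi_k$ be the tent function that equals one at $t_k$, vanishes outside $(t_{k-1},t_{k+1})$, and is linear on each side of $t_k$. For $v>0$, we have $\sum_k\varphi_k(v)=1$ and $\sum_kt_k\varphi_k(v)=v$. With $m_k:=\int\varphi_k\,d\mu$, the ladder is
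\[
R^2(v):=\sum_kx_kt_k\varphi_k(v),\qquad x_k:=\min\left\{3a,\ \frac{m_{k-3}+\eta}{32\,(m_k+\eta)}\right\}.
\]
It is $6a$-Lipschitz, and $0\le R^2(v)\le3av$. Call level $k$ \emph{crowded} if $x_k<3a$. Since $96a<1/2$, a crowded level satisfies
\begin{equation}
m_{k-3}\le96a\,m_k\qquad\text{and}\qquad m_k>\eta.\label{eq:crowd}
\end{equation}

\medskip
\textbf{Step 2: A fixed point.} The schedule $R:=R^1+R^2$ is continuous in $\mu$, from the weak topology to the uniform norm. Since the schedules share a Lipschitz constant, pointwise continuity suffices. Each $x_k$ is continuous in $\mu$. If $\mu_n\to\mu$, then $Q_n\to Q$ almost everywhere, so $h_n(t)\to h(t)$ at every $t$ that is not an atom of $\mu$. Finally, because $h$ is monotone, restricting the minimum to a finite grid that contains $0$ and has mesh $\epsilon$ changes $J$ by at most $\epsilon$, for every distribution. Choosing the positive grid points to be non-atoms gives $J_n(v)\to J(v)$.

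The distributions of $(\theta,v)$ with the given $\theta$-marginal and $v\in[L_\theta,H_\theta]$ form a convex, weakly compact set. Map each of them to the set of maximizers of $\E[R(v)-c_\theta(v)]$, where $R$ is built from its $v$-marginal. This correspondence has nonempty convex values and a closed graph, so it has a fixed point (Glicksberg, 1952). At the fixed point, $v$ has distribution $\mu$ and almost surely maximizes $R-c_\theta$.

Since $R$ has slope less than one, a maximizer satisfies $v\le b$. Its optimality also gives
\begin{equation}
R(w)-R(v)\le c_\theta(w)\le aw\qquad\text{for all }w\in[v,b].\label{eq:opt}
\end{equation}

\medskip
\textbf{Step 3: Buyers with $b\ge16v$.} Suppose that $2v\le t_k\le b$. As $R^1$ is nondecreasing, \eqref{eq:opt} gives
\[
x_kt_k=R^2(t_k)\le3av+at_k<3at_k,
\]
so level $k$ is crowded. This rules out $v=0<b$, because infinitely many levels would then have $m_k>\eta$.

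Now let $b\ge16v>0$ and $\varphi_j(v)>0$. Then $2v<t_{j+3}\le b$, so $t_{j+3i}\le b<8t_{j+3i}$ for exactly one $i\ge1$. Call this event $A_{ji}$. If it has positive probability, levels $j+3,j+6,\dots,j+3i$ are all crowded. By \eqref{eq:crowd}, $m_j\le(96a)^im_{j+3i}$. In either case,
\[
\E\big[b\,\varphi_j(v)\one_{A_{ji}}\big]\le8\,(96a)^i\,t_{j+3i}\,m_{j+3i}.
\]
Sum over $j$ and $i$, using $\sum_kt_km_k=\E[v]$ and $\sum_{i\ge1}(96a)^i\le120a$. This gives
\begin{equation}
\E\big[b\,\one\{b\ge16v\}\big]\le960a\,\E[v].\label{eq:far}
\end{equation}

\medskip
\textbf{Step 4: Buyers with $b<16v$.} By \eqref{eq:opt} and $0\le R^2(w)\le3aw$, we have $J(b)-J(v)\le32ab$. Put $b':=(1-32a)b$. We claim that
\begin{equation}
D(v)\le e^{512a}\big(D(b')+\eta\big).\label{eq:rank}
\end{equation}
Let $t\le b$ attain the minimum that defines $J(b)$. If $t\le v$, then $J(v)\le v-t+h(t)$, so $b-v\le32ab$. Hence $b'\le v$, and \eqref{eq:rank} holds. If $t>v$, then $J(v)\le h(v)$ gives $(b-t)+(h(t)-h(v))\le32ab$. Both terms are nonnegative, so $b'\le t$ and
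\[
v\ln\frac{D(v)+\eta}{D(t)+\eta}\le h(t)-h(v)\le32ab\le512av .
\]
This gives \eqref{eq:rank} again.

It follows that, for every $z\ge0$,
\[
\Pr(b<16v,\ b'\ge z)\le\Pr\big(D(v)\le e^{512a}(D(z)+\eta)\big)\le e^{512a}\big(D(z)+\eta\big).
\]
Integrate over $z\in[0,\bar v]$ and combine with \eqref{eq:far}. Since $a\le1/512$,
\begin{equation}
\E[b]\le\left(960a+\frac{e^{512a}}{1-32a}\right)\big(\E[v]+\eta\bar v\big)\le(1+2000a)\big(\E[v]+\eta\bar v\big).\label{eq:total}
\end{equation}

\medskip
\textbf{Step 5: Funding the schedule.} Let $\eta\to0$ along a sequence on which the distribution of $(\theta,v)$ converges weakly, $J$ converges uniformly, and every $x_k$ converges. From now on, $\mu$, $J$, $x_k$, $R^1$ and $R^2$ denote the limits, and $D$, $Q$ and $m_k$ refer to the limit $\mu$. The schedules converge uniformly, so $v$ still almost surely maximizes $R-c_\theta$, and $v\le b$. Inequality \eqref{eq:total} holds with $\eta=0$. We show that $\mu$ funds both schedules.

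For the ladder, the definition of $x_k$ gives $x_km_k\le m_{k-3}/32$ in the limit. Summing over the $k$ with $x_km_k>0$, let
\[
\lambda(dp,dv):=\sum_k\frac{x_kt_k}{m_{k-3}}\,\varphi_{k-3}(p)\,\varphi_k(v)\,\mu(dp)\,\mu(dv).
\]
Its $v$-marginal is $R^2(v)\mu(dv)$. Its $p$-marginal is at most $\sum_k\frac{t_k}{32}\varphi_{k-3}(p)\mu(dp)=\frac14p\,\mu(dp)$. It is concentrated on $p\le v/2$, where $v-p\ge4R^2(v)$.

For the tournament, let $h^0(t):=\int_{D(t)}^1Q(u)\,du/u$. If $t\le v$ and $D(t)>0$, then
\[
J(v)\le v-t+h^0(t).
\]
This follows by dominated convergence when $t$ is not an atom of $\mu$, by left-continuity at other $t>0$, and from $J(v)\le v$ at $t=0$. For $v$ in the support of $\mu$ with $J(v)>0$, put $t(v):=v-J(v)/2$. Then $D(t(v))>0$, and so $4R^1(v)\le h^0(t(v))<\infty$. On such $v$, consider the measure
\[
\frac{R^1(v)}{h^0(t(v))}\,\one\{u>D(t(v))\}\,\frac{Q(u)}u\,du\,\mu(dv),
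\]
and let $\lambda$ be its image under $p=Q(u)$. Its $v$-marginal is $R^1(v)\mu(dv)$. It is concentrated on $p<t(v)=v-4R^1(v)$. For a given $u$, only valuations with $D(v)<u$ contribute, and their mass is at most $u$. The $u$-marginal is thus at most $\frac14Q(u)\,du$, and the $p$-marginal is at most $\frac14p\,\mu(dp)$.

Lemma \ref{lem:fund} now supplies a monitoring signal that the seller obeys. Its rent is at most $R$ everywhere and equals $R$ at almost every chosen valuation, so the buyer's strategy is optimal. Trade always occurs. By \eqref{eq:total} and $S^*\ge(1-a)\E[b]$, the surplus lost is at most
\[
\E[b-v]\le2000a\,\E[b]\le\frac{2000a}{1-a}\,S^*=\frac{2000}r\,S^*.
\]
\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Augias, V., A. Ghersengorin and D. Barreto (2024). ``Redistribution Through Market Segmentation.'' arXiv:2406.14174.
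\item Banerjee, S., K. Munagala, Y. Shen and K. Wang (2023). ``Fair Price Discrimination.'' arXiv:2305.07006.
\item Bergemann, D., B. Brooks and S. Morris (2015). ``The Limits of Price Discrimination.'' \emph{American Economic Review} 105, 921--957.
\item Condorelli, D. and B. Szentes (2020). ``Information Design in the Holdup Problem.'' \emph{Journal of Political Economy} 128, 681--709.
\item Glicksberg, I. (1952). ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points.'' \emph{Proceedings of the American Mathematical Society} 3, 170--174.
\item Gul, F. (2001). ``Unobservable Investment and the Hold-Up Problem.'' \emph{Econometrica} 69, 343--376.
\item Hermalin, B. and M. Katz (2009). ``Information and the Hold-Up Problem.'' \emph{RAND Journal of Economics} 40, 405--423.
\item Kr\"ahmer, D. (2024). ``The Hold-Up Problem with Flexible Unobservable Investments.'' ECONtribute Discussion Paper 278.
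\item Lau, S. (2008). ``Information and Bargaining in the Hold-Up Problem.'' \emph{RAND Journal of Economics} 39, 266--282.
\item Lazear, E. and S. Rosen (1981). ``Rank-Order Tournaments as Optimum Labor Contracts.'' \emph{Journal of Political Economy} 89, 841--864.
\item Nguyen, A. and T. Y. Tan (2019). ``Information Control in the Hold-Up Problem.'' \emph{RAND Journal of Economics} 50, 768--786.
\item Nguyen, A. and T. Y. Tan (2026). ``Profiling and Endogenous Valuation.'' arXiv:2607.19558.
\end{list}

\end{document}
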